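\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Instability of the Rankine vortex and Kirchhoff's ellipses]{Instability of the Rankine vortex and of Kirchhoff's ellipses in the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The circular vortex patch maximizes the kinetic energy among its rearrangements. We prove that it is nevertheless orbitally unstable for the two-dimensional Euler equation in $L^1\cap L^p(\R^2)$, for $p>1$ close to $1$. The same holds for every linearly stable Kirchhoff ellipse. In fact, an arbitrarily small sign-changing perturbation can carry any ellipse of aspect ratio less than $3$ arbitrarily close to any other such ellipse of the same area. No external force is used.
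\end{abstract}

\maketitle

\section{Introduction and main results}

We study the incompressible Euler equation in the plane,
\begin{equation}\label{euler}
\partial_t\omega+\mathbf u\cdot\nabla\omega=0,\qquad \mathbf u=\nabla^\perp (G*\omega),\qquad G(x)=\frac1{2\pi}\ln\frac1{|x|},
\end{equation}
where $\nabla^\perp=(\partial_2,-\partial_1)$. This is the member $s=1$ of the generalized SQG family. Bounded, compactly supported data have unique global solutions \cite{Yud,MB}. These stay in the rearrangement class of the data, and they conserve the energy and the angular momentum
\[
E(\omega)=\frac12\int\omega\,(G*\omega)\,dx,\qquad J(\omega)=\int|x|^2\omega\,dx .
\]

Following Kelvin and Arnol$'$d \cite{Ar}, one looks for stable vortices among the maximizers of $E$ over a class of rearrangements. Cao, Qin, Zhan and Zou \cite{CQZZ} used this principle to construct rotating and traveling vortices for the Euler and generalized SQG equations. They also raised the general expectation that an extremizer of a problem built from conserved quantities is stable. In bounded domains, Burton \cite{Bu} proved this for strict local maximizers, without any sign condition. In the whole plane the known results carry extra hypotheses.

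The basic example is the Rankine vortex, the characteristic function of a disc. By Riesz's inequality it is the global maximizer of $E$ in its class, and it is the limiting core of the patch solutions in \cite{CQZZ}. Its stability was proved by Wan and Pulvirenti \cite{WP}, Sideris and Vega \cite{SV} and Choi and Lim \cite{CL}. In the plane these theorems require nonnegative vorticity and control of the angular momentum of the perturbation.

The next example is Kirchhoff's rotating ellipse. It is linearly stable when its aspect ratio is less than $3$ \cite{Lo}, and nonlinearly unstable when the ratio exceeds $3$ \cite{GHS}. Below $3$, nonlinear stability is known under sign and support conditions \cite{Wan,Ta}; see \cite{CJ} for Kelvin waves. Abe, Choi, Jeong and Qin \cite{ACJQ} recently removed the sign condition for the Lamb dipole in the half-plane. They point out that the stability of the Rankine vortex and of the ellipses is still known only under such restrictions.

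We show that unrestricted stability is false. Write $\|\cdot\|_{L^1\cap L^p}=\|\cdot\|_{L^1}+\|\cdot\|_{L^p}$.

\begin{theorem}\label{thm}
There is an absolute constant $p_0>1$ with the following property. Let $D_0,D_1$ be ellipses of area $\pi$, centered at the origin, with aspect ratios in $[1,3)$. For every $\delta>0$ there are a time $T>0$ and a solution $\omega$ of \eqref{euler} such that:
\begin{itemize}
\item[(i)] $\omega(0)$ is a finite linear combination of characteristic functions of one ellipse and of discs, and
\[
\|\omega(0)-\one_{D_0}\|_{L^1\cap L^{p_0}}<\delta .
\]
\item[(ii)] For some rotation $D_1'$ of $D_1$,
\[
\|\omega(T)-\one_{D_1'}\|_{L^1\cap L^{p_0}}<\delta .
\]
\item[(iii)] For every $t\in[0,T]$, the boundary of the central patch is within distance $\delta$ of an ellipse, and all other vorticity lies in $\{|x|>1/\delta\}$.
\end{itemize}
The two inequalities in \textup{(i)} and \textup{(ii)} can also be achieved with $\omega(0)\in C_c^\infty(\R^2)$.
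\end{theorem}

Ellipses of different shapes are at positive $L^p$ distance modulo rigid motions. Hence we have the following consequence.

\begin{corollary}
Let $1\le p\le p_0$. The Rankine vortex, and every Kirchhoff ellipse of aspect ratio less than $3$, is orbitally unstable in $L^p(\R^2)$ and in $L^1\cap L^p(\R^2)$.
\end{corollary}

\begin{remark}
The instability is a feature of the unbounded domain. In a concentric disc of radius $\rho>1$, let $\omega(0)=\one_{D}+b$ with $D$ the unit disc, and let $A(t)$ be the image of $D$ under the flow. Conservation of $J$ gives
\[
\int_{A(t)\triangle D}\big||x|^2-1\big|\,dx\le2\rho^2\|b\|_{L^1}.
\]
So in a disc the Rankine vortex is stable in every $L^p$, $1\le p<\infty$, whatever the sign and height of $b$. In the plane, a vortex of small circulation $\gamma$ can store an energy of order one by changing its distance from the origin by a factor $e^{C/\gamma}$. The proof moves energy between the patch and such a reservoir.
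\end{remark}

\begin{remark}
Our exponent $p_0$ is very close to $1$. The perturbation has a large supremum norm, and its second moment $\int|x|^2|\omega(0)-\one_{D_0}|$ is large. Stability under sign-changing perturbations that are uniformly bounded, or supported in a fixed ball, remains open. We also do not treat the co-rotating vortices of \cite{CQZZ}, or the case $s<1$.
\end{remark}

Here is the idea. An ellipse stays an ellipse in a linear strain, and a very weak strain that turns with it changes its aspect ratio steadily. We produce this strain with a distant ring of sixteen tiny vortices, the \emph{mirrors}. A very fast vortex pair, the \emph{shuttle}, bounces between the mirrors. Each flight displaces two of them, so the order of the visits controls the shape of the ring. Collisions depend so sensitively on the data that every order of visits is realized by some initial condition. Finally, the ring passes the energy it receives to four weak \emph{outer vortices} much farther away.

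Several ingredients have classical sources. Elliptical patches in a strain were solved by Kida \cite{Ki}, and the decoupling of their boundary modes is due to Love \cite{Lo} and Dritschel \cite{Dr}. Systems of nearly elliptical patches were modeled in \cite{MZS}, and Friedland \cite{Fr} studied the driving of an ellipse by an imposed resonant strain. The scattering of a pair by a third vortex is described by Aref \cite{Aref}. Steering slow variables through the itinerary of a fast chaotic motion is an idea of Gelfreich and Turaev \cite{GT}; see also \cite{BG}. Our analytic norms are those of the Cauchy--Kovalevskaya theory \cite{Ni}.

Section \ref{S2} controls the solution under the assumption that the ring keeps a prescribed shape. Section \ref{S3} makes the ring keep that shape. The appendix contains the estimates for a single patch and for a single collision.

\section{Construction of the flow: the slow variables}\label{S2}

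We identify $\R^2$ with $\C$. A point vortex of circulation $\Gamma$ at $X$ creates the velocity $\overline{f(x)}$, where $f(x)=\Gamma/(2\pi i(x-X))$. Every patch below is described as in \eqref{rep} by a center $X$, a complex eccentricity $q$ and a small remainder $h$. The aspect ratio of its ellipse is $(1+|q|)/(1-|q|)$. The symbols $S,F,\nu_0$ and the norms $\|h\|_j$ are defined in Appendix \ref{SA}.

\subsection{The configuration}
Let $q_0,q_1$ be the values of $|q|$ for $D_0,D_1$. After a small change of the ellipses, we may assume that $q_0\ne q_1$ and $0<q_0,q_1<q_*<1/2$. Fix a small $\gamma>0$. The small parameter is $g\to0^+$, and we set
\begin{equation}\label{scales}
R=g^{-40},\qquad r=g^{-60},\qquad \sigma=\pm g^{164},\qquad d_0=g^{N_1},\qquad a=d_0^{N_2}.
\end{equation}
The sign of $\sigma$ is that of $q_1-q_0$, and
\[
T=\frac1\sigma\int_{q_0}^{q_1}\frac{ds}{s(1-s^2)}\asymp g^{-164}.
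\]
Implicit constants may depend on $q_0,q_1,q_*,\gamma$, but not on $g$. The letter $\sP$ stands for any quantity bounded by $Cg^{-C_0}$, with an absolute exponent $C_0$ independent of $N_1,N_2$. In expressions $d_0^{-C}$ the exponent is absolute and independent of $N_2$. Only finitely many such exponents occur. We choose $N_1$ so large that always $\sP\sqrt{d_0}=o(g^{400})$, and then $N_2$ so large that always $a^{1/2}d_0^{-C}=o(d_0^{10})$. Thus $N_1,N_2$ are absolute constants.

The vorticity satisfies $\omega(-x)=\omega(x)$, a symmetry preserved by \eqref{euler}. It consists of the following patches.
\begin{itemize}
\item The central patch has vorticity $1$, area $\pi$, center $0$ and parameters $(q,h)$. Initially it is $D_0$.
\item Four outer patches of area $\pi$ have centers $\pm z_1,\pm z_2$ and circulations $\Gamma_1=-4\pi\gamma$, $\Gamma_2=\pi\gamma$. Initially they are discs, with $z_1=r$ and $z_2=2r$. We write $(q_o,h_o)$ for the parameters of any of them.
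\item Twenty light patches of area $\pi a^2$ are initially discs. Sixteen are mirrors, of circulation $g$. Two form the shuttle, with centers $x_\pm$ and circulations $\pm g$. The last two are the antipodal copy of the shuttle. We write $(q_l,h_l)$ for the parameters of any light patch.
\end{itemize}

At each time one mirror, with index $j$ and center $X_j$, is declared \emph{active}. For it we put
\begin{equation}\label{triple}
C_j=X_j+x_+-x_-,\quad x_1=x_--X_j,\quad x_2=x_--x_+,\quad d=\frac{|x_1||x_2|}{|x_1-x_2|},
\end{equation}
and $C_{j+8}=-C_j$. For the other mirrors $C_k=X_k$. Indices are taken modulo $16$. Seen from distances $\gtrsim R$, the shuttle and the active mirror act as one vortex of circulation $g$ at $C_j$, up to an error $\sP d_0$.

We describe the ring by a scale $\varrho\in\C$ and a shape $y=(y_1,\dots,y_7)\in\C^7$, defined by
\begin{equation}\label{poly}
Z(x):=\prod_{j=0}^{15}(x-C_j)=x^{16}-\sum_{m=1}^7y_m\varrho^{16-2m}x^{2m}-\varrho^{16}.
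\end{equation}
These are smooth coordinates near the regular polygon, with $C_j=\varrho e^{i\pi j/8}(1+O(|y|))$.

Let $\Gamma_0=\pi+16g$. The energy of the outer vortices in the field of a central vortex $\Gamma_0$ is
\[
\cH=-\frac1{2\pi}\Big(2\Gamma_0\sum_{k=1}^2\Gamma_k\ln|z_k|+\sum_{k=1}^2\Gamma_k^2\ln|2z_k|+2\Gamma_1\Gamma_2\ln|z_1^2-z_2^2|\Big).
\]
Let $v=(v_1,v_2)$ be the corresponding point vortex velocities, and let $\partial_v$ be the derivative along $v$. Let $e(q)$ be the energy of the exact ellipse, a smooth function of $|q|^2$. Define
\begin{gather*}
\cE(t)=\big(e(q)+\cH\big)(t)-\big(e(q)+\cH\big)(0),\qquad \vartheta=2\arg(z_1/z_2),\\
W_1=\sum_{k=1}^2\Gamma_kz_k^{-2},\qquad W_2=\sum_{k=1}^2\Gamma_kz_k^{-4},\qquad Q=gR^2\,\cE\sin\vartheta\,\frac{\overline{W_1}}{|W_1|}.
\end{gather*}
The \emph{target shape} $y^*$ is given by $y_3^*=y_4^*=y_5^*=0$ and
\begin{equation}\label{target}
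y_1^*=\frac{\varrho^2}{g}(W_1+i\pi\sigma\bar q),\quad y_2^*=\frac{(y_1^*)^2}2+\frac{\varrho^4W_2}{2g},\quad
y_7^*=\frac{Q}{2g\varrho^2},\quad y_6^*=-\frac{(y_7^*)^2}{2}.
\end{equation}
The first two entries set the field inside the ring. The last two set the field outside it. Initially we take $\varrho=R$, $y=y^*$ and $d=d_0$. The remaining freedom in $(x_1,x_2)$ is used in Section \ref{S3}.

We call the solution \emph{admissible} on $[0,t]$, where $t\le T+1$, if on this interval
\begin{equation}\label{adm}
|y-y^*|\le g^{400}
\end{equation}
and the following geometric conditions hold. The centers of the light patches are at least $d_0/4$ apart, and $|x_2|\le10d_0$. The shuttle lies in $R/2\le|x|\le2R$, at distance at least $R/40$ from its copy and from the inactive mirrors.

\subsection{Estimates for admissible solutions}
Let the solution be admissible. We use a continuity argument and assume provisionally that
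\begin{equation}\label{boot}
\begin{gathered}
|q|\le q_*,\quad |\cE|\le g^2,\quad \tfrac12\le\frac{|\varrho|}R\le2,\quad \Big|\ln\frac{|z_1|}r\Big|\le C_*,\quad 1.9\le\frac{|z_2|}{|z_1|}\le2.1,\\
|q_o|\le g^{75},\qquad \|h\|_1+\|h_o\|_1\le g^{165},\qquad |q_l|+\|h_l\|_1\le a^{3/2}.
\end{gathered}
\end{equation}
Here $C_*$ is a large multiple of $1/\gamma$. The four lemmas below strictly improve every bound in \eqref{boot}. Their conclusions therefore hold for every admissible solution once $g$ is small. Note that \eqref{boot} gives
\[
|y_1^*|\lesssim g^{39},\qquad |y_2^*|\lesssim g^{78},\qquad |y_7^*|\lesssim g^2,\qquad |Q|\le g^3R^2=g^{-77}.
\]

\begin{lemma}\label{central}
We have $\|h\|_1\lesssim g^{194}$ and
\[
\dot q=i\nu_0q+\sigma q(1-|q|^2)+O(g^{300}).
\]
In particular $|q|$ stays within $o(1)$ of the interval between $q_0$ and $q_1$, and $|q(T)|=q_1+o(1)$ if the solution is admissible up to time $T$.
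\end{lemma}

\begin{proof}
By \eqref{mom}, each outer patch creates the field of a point vortex, up to a holomorphic error $O(r^{-4})$ on $|x|\le cr$. By Cauchy's estimates this error contributes $O(r^{-5})$ to $S$ and $O(r^{-6})$ to $F$. Up to this error and $\sP d_0$, the external field at the central patch is $(2\pi i)^{-1}$ times the derivative of
\[
g\log Z+\sum_k\Gamma_k\log(x^2-z_k^2).
\]
The coefficients of $x^2$ and $x^4$ in this function are
\[
\frac{gy_1}{\varrho^2}-W_1\qquad\text{and}\qquad \frac{g(y_2-y_1^2/2)}{\varrho^4}-\frac{W_2}2 .
\]
By \eqref{target} and \eqref{adm}, they equal $i\pi\sigma\bar q$ and $0$, up to $O(g^{400})$. The higher terms are $O(g^{118}R^{-6}+R^{-12}+r^{-6})=O(g^{358})$. Thus
\[
S=\sigma\bar q+O(g^{300}),\qquad |F|\lesssim g^{358}.
\]
Since $|\sigma|T\lesssim1$, Lemma \ref{A2}(a) applies with $h^\flat=0$ and $\eta\asymp g^{30}$. The equation for $q$ is then \eqref{eqs}.
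\end{proof}

For $|x|\asymp r$ we have $|\varrho/x|^2\asymp g^{40}$. Expanding \eqref{poly} at infinity and using \eqref{target} and \eqref{mom}, we find the external field at an outer patch:
\begin{equation}\label{outerf}
\begin{split}
2\pi if(x)={}&\frac{\Gamma_0}x+{\sum}'\frac{\Gamma}{x-z}+g\,\partial_x\log\Big(1-\frac Q{2gx^2}+\frac{Q^2}{8g^2x^4}\Big)\\
&+\frac{\pi q}{(1-|q|^2)x^3}+O(r^{-4}).
\end{split}
\end{equation}
The sum runs over the other three outer vortices. The error is holomorphic on a disc of radius $cr$ about the patch.

\begin{lemma}\label{outer}
We have
\[
\dot z_k=v_k+O(Qr^{-3})+O(r^{-3}),\qquad |\cE|\lesssim g^3,\qquad |\dot Q|\lesssim g^3R^2r^{-2},
\]
and
\begin{equation}\label{Jout}
\big|\Gamma_1|z_1|^2+\Gamma_2|z_2|^2\big|\lesssim g^{-44}.
\end{equation}
Moreover $|z_2|/|z_1|=2+o(1)$ and $|\ln(|z_1|/r)|\le C/\gamma$, with $C$ independent of $C_*$.
\end{lemma}

\begin{proof}
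The logarithm in \eqref{outerf}, multiplied by $g$, equals $-Q/(2x^2)+O(g^{127})$. So, up to velocity errors $O(r^{-3})$, the outer vortices move with the Hamiltonian
\[
\cH+\frac1{2\pi}\re(QW_1),
\]
in which $Q$ is treated as a given function of time. The torque of the added term is a multiple of $\im(QW_1)$, which is zero. The quantity in \eqref{Jout} vanishes initially and has derivative $O(r^{-2})$. This proves \eqref{Jout} and the estimate for $|z_2|/|z_1|$. Similarly,
\[
\dot\cH=-\frac1{2\pi}\re(Q\,\partial_vW_1)+O(r^{-4})=-\frac{gR^2}{2\pi}\,\cE\sin\vartheta\;\partial_v|W_1|+O(r^{-4}).
\]

For small $\gamma$ we have
\[
\partial_v\vartheta=\frac{\Gamma_0}\pi\big(|z_1|^{-2}-|z_2|^{-2}\big)+O(\gamma|z_1|^{-2})\asymp|z_1|^{-2},\qquad
\partial_v|z_k|=O\big(\gamma|z_1|^{-1}|\sin\vartheta|\big),
\]
with absolute constants. Also
\[
|W_1|^2=\Gamma_1^2|z_1|^{-4}+\Gamma_2^2|z_2|^{-4}+2\Gamma_1\Gamma_2|z_1z_2|^{-2}\cos\vartheta,\qquad \Gamma_1\Gamma_2<0 .
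\]
Hence $\sin\vartheta\;\partial_v|W_1|\asymp r^{-4}\sin^2\vartheta$. By Lemma \ref{central}, $\frac{d}{dt}e(q)=O(\sigma)$. Therefore
\[
\dot\cE=-k(t)\cE+O(g^{164}),\qquad k(t)\asymp g^{161}\sin^2\vartheta .
\]
Since $\dot\vartheta\asymp g^{120}$, we have $\int_s^tk\ge cg^{161}(t-s)-o(1)$. Duhamel's formula gives $|\cE|\lesssim g^3$, and the bound for $\dot Q$ follows.

Finally, $\cH=(3\Gamma_0\gamma-\pi\gamma^2/2)\ln|z_1|+O(\gamma)$. As $\cE$ is small and $e(q)$ is bounded, $\ln|z_1|$ changes by at most $C/\gamma$.
\end{proof}

\begin{lemma}\label{cores}
We have
\[
|q_o|\lesssim g^{76},\qquad \|h_o\|_1\lesssim g^{166},\qquad |q_l|\le a^2d_0^{-C},\qquad \|h_l\|_1\le a^{5/2}d_0^{-C}.
\]
\end{lemma}

\begin{proof}
Let $\cL_0$ and $\cF_0$ be the operators $\cL$ and $\cF$ of Lemma \ref{A1} at $q=0$. For a patch of vorticity $M$, the operator $\cL_0$ multiplies the mode $m\ge3$ by $-iM(m-1)/2$, so it is invertible. Also $\|(\cL-\cL_0)h\|_1\lesssim(|M||q|^2+|q||S|)\|h\|_2$.

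\emph{Light patches.} Here $|M|=g/(\pi a^2)$. By \eqref{eqs} and \eqref{boot}, $|\dot q_l|+\|\partial_th_l\|_0\lesssim a^{-1/2}$. By \eqref{mom}, these derivatives enter the field at other patches with a factor at most $a^2d_0^{-C}$. Hence
\[
|S|+|\dot S|+a^{-1}\big(|F|+|\partial_tF|\big)\le d_0^{-C}.
\]
Take $h^\flat=-\cL_0^{-1}\cF_0(F)$, which has size $a^3d_0^{-C}$. Its residual $\partial_th^\flat-\cL h^\flat-\cF$ has size $a^{5/2}d_0^{-C}$, the largest term being $\cF-\cF_0=O(|q_l||F|)$. So Lemma \ref{A2} applies with $\eta=a^{1/2}d_0^{-C}$ and $S_0=S$, and gives both bounds.

\emph{Outer patches.} Here $M\in\{-4\gamma,\gamma\}$, $|S|\lesssim r^{-2}$ and $|F|\lesssim r^{-3}=g^{180}$. We need a corrector whose residual is $o(T^{-2})=o(g^{328})$.

First we replace $\cF(q_o,F)$ by $\cF_0(F)$. By \eqref{force}, the terms of degree $2$ and $3$ in $F$ enter through the modes $|m|\ge3$ of $(A_{q_o}e^{i\theta})^3$ and $(A_{q_o}e^{i\theta})^4$. These modes differ from their values at $q_o=0$ by $O(|q_o|^2)$. Thus
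\[
\|\cF-\cF_0\|_1\lesssim|q_o|^2r^{-3}+|q_o|r^{-5}\lesssim g^{330}.
\]
By \eqref{outerf}, $F=F_a+F_b+F_c+O(r^{-6})$, where the three terms are as follows.
\begin{itemize}
\item $F_a$ comes from the point vortices and depends only on $z_1,z_2$. By Lemma \ref{outer}, $\partial_tF_a=\partial_vF_a+O(g^{343})$ and $\partial_t\partial_vF_a=O(r^{-7})$. We use the corrector
\[
-\cL_0^{-1}\cF_0(F_a)-\cL_0^{-2}\cF_0(\partial_vF_a).
\]
\item $F_b$ comes from the logarithm. It satisfies $\partial_tF_b=O(g^3R^2r^{-7})=O(g^{343})$. We use $-\cL_0^{-1}\cF_0(F_b)$.
\item $F_c$ is the quadratic term produced by the quadrupole of the central ellipse. It forces only the modes $\pm3$. The forcing of the mode $3$ is a constant multiple $\mathfrak f$ of $q(1-|q|^2)^{-1}z_k^{-5}$, and $\dot{\mathfrak f}=i\nu_0(q)\mathfrak f+O(r^{-7})$. We use the corrector with third mode
\[
\frac{\mathfrak f}{i(M+\nu_0(q))}.
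\]
The denominator is bounded away from zero because $\nu_0>3/8$ and $\gamma$ is small.
\end{itemize}
The sum $h^\flat$ of these correctors is $O(r^{-3})$, and its residual, including $(\cL-\cL_0)h^\flat$, is $O(g^{330})$. Lemma \ref{A2}(a) with $\eta\asymp g^2$ gives $\|h_o\|_1\lesssim g^{166}$.

In Lemma \ref{A2}(b), let $S_0$ come from the explicit terms of \eqref{outerf}. Then $|S_0|\lesssim r^{-2}$, $|\dot S_0|\lesssim r^{-4}$ and $|S-S_0|\lesssim r^{-5}$. So $|q_o|\lesssim Tr^{-4}\asymp g^{76}$.
\end{proof}

\begin{lemma}\label{battery}
We have $|\varrho|=R(1+O(g^2))$ and $d=d_0(1+O(g))$.
\end{lemma}

\begin{proof}
Conservation of $J$ and \eqref{Jout} show that $g\sum|C_j|^2$ changes by $O(g^{-44})$, while its size is $gR^2=g^{-79}$. Since $\sum|C_j|^2=16|\varrho|^2(1+O(|y|))$, the first claim follows.

Next we expand the conserved energy, omitting terms independent of time.
\begin{itemize}
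\item The central patch contributes $e(q)+O(g^{165})$. The self-energies of the other patches contribute $O(g^{75})$.
\item The interactions involving outer patches contribute $\cH+O(Qr^{-2})+O(r^{-2})=\cH+O(g^{43})$.
\item The interaction of the ring with the central patch is $-8g\ln|\varrho|+O(R^{-2})$, which varies by $O(g^3)$.
\item The interactions among the vortices at the points $C_j$ vary by $O(g^4)$.
\item The interactions inside the two triples \eqref{triple} contribute $\frac{g^2}\pi\ln d$, up to negligible core corrections.
\end{itemize}
Thus $\frac{g^2}{\pi}\ln(d/d_0)=-\cE+O(g^3)=O(g^3)$.
\end{proof}

This closes the continuity argument. It remains to find data for which the solution is admissible up to time $T$.

\section{Construction of the itinerary}\label{S3}

\subsection{The equations of the active triple}
In this section $x_1,x_2,d$ are measured in units of $d_0$. Unless we speak of physical time, time is measured in units of $2\pi d_0^2/g$. Put $\ell=R/d_0$. Then
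\begin{equation}\label{tri}
\dot x_1=\frac i{\bar x_2}+\frac i{\bar x_1-\bar x_2}+E_1,\qquad
\dot x_2=\frac i{\bar x_1}-\frac i{\bar x_1-\bar x_2}+E_2 .
\end{equation}
Let $\mathbf u^\sharp$ be the rescaled velocity created by the patches outside the triple. Up to core corrections,
\[
E_1=\mathbf u^\sharp(x_-)-\mathbf u^\sharp(X_j),\qquad E_2=\mathbf u^\sharp(x_-)-\mathbf u^\sharp(x_+).
\]
This field is smooth at the physical scale $R$, and the unit of speed is $g/(2\pi d_0)$. So for admissible solutions
\begin{equation}\label{E0}
|E_1|+\ell|E_2|\le\sP d_0 .
\end{equation}

We must also compare two admissible solutions that have the same active mirror, one at time $t$ and the other at time $t+\tau$. Square brackets denote differences between them. With $\iota$ as in Lemma \ref{A3}, define
\[
\Delta=\sum_j|[C_j]|+\sum_k|[z_k]|+\sum_{\text{central, outer}}\iota+a\sum_{\text{light}}\iota .
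\]
By Lemmas \ref{central} and \ref{cores}, the coefficient of $\iota$ in \eqref{diff} is bounded for every patch. For a light patch, the sources $[S]$ and $[F]$ carry a factor $d_0^{-C}$, which the weight $a$ absorbs. Conversely, by \eqref{lip} and \eqref{mom}, a difference $\iota$ in a light patch changes the velocity of its center, and its field at other patches, by at most $a^{3/2}d_0^{-C}\iota$. All remaining interactions have Lipschitz constants $\sP$ in the variables $x_1/\ell$, $x_2$ and those entering $\Delta$. Hence
\begin{align}
|[E_1]|+\ell|[E_2]|&\le\sP d_0\big(\ell^{-1}|[x_1]|+|[x_2]|+\Delta\big),\label{E1}\\
\frac{d\Delta}{dt}&\le\sP\big(\ell^{-1}|[x_1]|+|[x_2]|+\Delta\big)\qquad\text{in physical time.}\label{D1}
\end{align}
Advancing only one of the solutions by a physical time $t'\le\sP d_0$ changes $\Delta$ by at most $\sP t'(1+\Delta)$.

Put $b=-x_1\cdot x_2/d^2$ and $\varphi=\arg x_2$. Let $I$ and $\Theta_L$ be given by Lemma \ref{A4}. The constant $L$ is large and is fixed before $g$. Constants in terms $O(1/L)$ are independent of $L$, whereas terms $o(1)$, which tend to zero with $g$, may depend on $L$.

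An \emph{itinerary} is a sequence $j_0=0,j_1,j_2,\dots$ with $j_{k+1}-j_k\in\{\pm1,\pm2\}$. The $k$-th \emph{collision} takes place with the active mirror $j_k$. It begins and ends at the times $t_k^-<t_k^+$ at which $|x_1|=Ld$. We write $b_k,d_k$ for the values of $b,d$ at $t_k^-$, and $\varphi_k^\pm$ for the values of $\varphi$ at $t_k^\pm$. The $k$-th \emph{flight} lasts from $t_k^+$ to $t_{k+1}^-$. During it, the active mirror switches from $j_k$ to $j_{k+1}$ when $x_-$ is equidistant from the two.

We start at $t_0^-=0$, with $d=1$, with a fixed value of $\varphi_0^-$, and with the points $C_j$ chosen in Section \ref{S2}. The only free parameter is $b_0\in I$. The solution depends continuously on it.

Call a compact interval $\mathcal J_n\subset I$ an \emph{$n$-interval} if the following holds.
\begin{itemize}
\item For $b_0\in\mathcal J_n$, the solution is admissible and follows one fixed itinerary up to $t_n^-$, with $b_k\in I$ for $k\le n$.
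\item For $b_0\in\mathcal J_n$ and $k<n$, the direction of the $k$-th flight is within $O(1/L)$ of the chord from $C_{j_k}$ to $C_{j_{k+1}}$. The angle $\varphi_k^+-\varphi_k^-$ is close to the same real number for all $b_0\in\mathcal J_n$.
\item The function $b_n$ maps $\mathcal J_n$ onto $I$.
\end{itemize}
Thus $\mathcal J_0=I$ is a $0$-interval.

\subsection{Every next mirror can be reached}

\begin{lemma}\label{cover}
Let $\mathcal J_n$ be an $n$-interval on which, at $t_n^-$, the physical time is at most $T$ and $|y-y^*|\le\frac34g^{400}$. Then, for every allowed choice of $j_{n+1}$, it contains an $(n+1)$-interval.
\end{lemma}

\begin{proof}
A collision and a flight take a physical time $\sP d_0$ and change $y-y^*$ by $\sP d_0$. So \eqref{adm} persists. By \eqref{E0} and Lemma \ref{A4}, the collision is completed and
\[
\varphi_n^+=\varphi_n^-+\Theta_L(b_n)+o(1).
\]
The angle $\varphi_n^-$ varies by $O(1/L)$ over $\mathcal J_n$, and $\Theta_L(I)$ has length at least $6\pi$. So on some subinterval the outgoing direction $ix_2/|x_2|$ sweeps exactly the angles within $1/100$ of the chord to the mirror $j_{n+1}$.

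Take the real axis along this chord. For $|x_1|\ge L$, equations \eqref{tri} and \eqref{E0} give
\[
\dot x_1=i/\bar x_2+O(1/L),\qquad \dot x_2=O(|x_1|^{-2}+\sP d_0/\ell).
\]
Follow the flight through the switch, until $\re x_1=-2L$ relative to the new mirror. On the first half $|x_1|$ grows linearly. On the second half $|x_1|\ge|\re x_1|$, and $\re x_1$ increases at speed close to $1$. Therefore $x_2$ varies by only $O(1/L)$. The geometric conditions of admissibility hold, since every chord in use stays at distance at least $0.07R$ from the other mirrors.

Let $Y$ be the value of $\im x_1$ at the stopping time. It is continuous in $b_0$. At the two ends of the subinterval it has opposite signs and $|Y|\gtrsim\ell$. When $|Y|\le L$, the mean direction of the flight is within $o(1)$ of the chord, so its direction is always within $O(1/L)$ of the chord. In that case $x_2=-i+O(1/L)$ and $b=Y+O(1)$, uniformly in $L$.

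Hence, on a further subinterval, $b$ sweeps a small neighborhood of $I$. By \eqref{E0} and Lemma \ref{A4}, these solutions reach $|x_1|=Ld$ with $b_{n+1}=b+o(1)$. A last restriction makes $b_{n+1}$ map onto $I$.
\end{proof}

\subsection{The slow variables are almost constant on an $n$-interval}
The next lemma allows us to choose the itinerary by looking at the current state of the ring.

\begin{lemma}\label{cone}
Let $\mathcal J_0\supset\dots\supset\mathcal J_n$ be such intervals. For any two parameters in $\mathcal J_n$, the states at the respective times $t_n^-$ satisfy $\Delta\lesssim\sqrt{d_0}$, uniformly in $n$.
\end{lemma}

\begin{proof}
Let $\Delta_k$ be the value of $\Delta$ for the states at $t_k^-$. By induction, $\Delta_k\lesssim\sqrt{d_0}$ for $k<n$, so the two rings nearly coincide at each stage. Put
\[
u_k=|[b_k]|+|[\varphi_k^-]|+|[\varphi_k^+]|,\qquad m_k=|[\ln d_k]|+\frac{\Delta_k}{\sqrt{d_0}},\qquad e_k=u_k+m_k ,
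\]
omitting $\varphi_n^+$ from $u_n$. Note that $m_0=0$, $[\varphi_0^-]=0$ and $u_n\lesssim1$.

\emph{A collision.} It takes a bounded time, and its end sections are transversal. By Lemma \ref{A4}, \eqref{E1}, \eqref{D1} and Gronwall's inequality, $[b]$ and $[\ln d]$ change by $o(1)e_k$, and
\[
[\varphi_k^+]=[\varphi_k^-]+[\Theta_L(b_k)]+o(1)e_k .
\]
Since $\Theta_L'\ge c$,
\begin{equation}\label{coll}
|[b_k]|\le C\big(|[\varphi_k^+]|+|[\varphi_k^-]|\big)+o(1)e_k .
\end{equation}

\emph{A flight.} On the first half, compare the solutions at equal times after $t_k^+$. On the second half, compare them at equal times before $t_{k+1}^-$. Let $s^+,s^-\asymp\ell$ be the durations of the two halves. Let $\bar\Delta$ be the supremum of $\Delta$ over these comparisons and the comparison at the switch, and put $e=e_k+e_{k+1}+\bar\Delta$.

At time $s$ after $t_k^+$ we have $|x_1|\asymp L+s$. Subtracting the equations \eqref{tri} gives
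\begin{align*}
[\dot x_1]&=[i/\bar x_2]+O\big((L+s)^{-2}(|[x_1]|+|[x_2]|)\big)+[E_1],\\
[\dot x_2]&=O\big((L+s)^{-3}|[x_1]|+(L+s)^{-2}|[x_2]|\big)+[E_2].
\end{align*}
At $s=0$, formula \eqref{ws} gives $|[x_1]|\lesssim Le$ and
\[
[\log x_2]=[\ln d_k]+i[\varphi_k^+]+O(e/L).
\]
Let $V^+$ be the value of $i/\bar x_2$ at $s=0$. Apply Gronwall's inequality to $|[x_1]|/(L+s)+|[x_2]|$, using \eqref{E1}. The result is
\begin{equation}\label{half}
[x_2](s)=[x_2](0)+O(e/L),\qquad [x_1](s)=s[V^+]+O\big((L+s/L)e\big).
\end{equation}
The same estimates hold backward from $t_{k+1}^-$, with the corresponding value $V^-$. Take the real axis along the chord. Then $V^\pm=1+O(1/L)$, and
\[
\im[V^+]=[\varphi_k^+]+O(e/L),\qquad \im[V^-]=[\varphi_{k+1}^-]+O(e/L).
\]

Let $x_1'$ and $x_1''$ be the values of $x_1$ just before and just after the switch. Accounting for the different durations, \eqref{half} gives
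\begin{align*}
[x_1']&=s^+[V^+]+(1+O(1/L))[s^+]+O(\ell e/L),\\
[x_1'']&=-s^-[V^-]-(1+O(1/L))[s^-]+O(\ell e/L).
\end{align*}
Three relations hold at the switch.
\begin{itemize}
\item The difference $x_1'-x_1''$ is the vector between the two mirrors. So $[x_1']-[x_1'']=O(\ell\bar\Delta+e)$.
\item We have $|x_1'|=|x_1''|$. So $\re([x_1']+[x_1''])=O\big((|[x_1']|+|[x_1'']|)/L\big)$.
\item The variable $x_2$ is continuous.
\end{itemize}
The real part of the first relation, together with the second, gives $|[s^\pm]|\lesssim\ell e$.

A flight lasts a physical time $\sP d_0$. At the switch, the points $C_j$ jump by $\pm d_0x_2$. So \eqref{D1}, integrated forward in time, gives
\begin{equation}\label{Dstep}
\Delta_{k+1}\le\bar\Delta\le(1+o(1))\Delta_k+\sP d_0\,e .
\end{equation}
In particular $\bar\Delta=o(1)(e_k+e_{k+1})$. The imaginary part of the first relation, together with the third, now gives
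\[
\frac{s^+[\varphi_k^+]+s^-[\varphi_{k+1}^-]}{\ell},\quad [\varphi_k^+]-[\varphi_{k+1}^-],\quad [\ln d_{k+1}]-[\ln d_k]\ =\ O\Big(\frac{e_k+e_{k+1}}L\Big).
\]
Thus $[\varphi_k^+]$ and $[\varphi_{k+1}^-]$ are both $O((e_k+e_{k+1})/L)$.

\emph{Conclusion.} Combine this with \eqref{coll} and \eqref{Dstep}. With $\epsilon=C/L+o(1)$ and $e_{-1}=0$, we obtain for $0\le k<n$
\[
u_k\le\epsilon(e_{k-1}+e_k+e_{k+1}),\qquad m_{k+1}\le2m_k+\epsilon(e_k+e_{k+1}).
\]
Let $U=\max_k4^{n-k}u_k$ and $\mathfrak m=\max_k4^{n-k}m_k$. Then
\[
U\le\max\{u_n,\,6\epsilon(U+\mathfrak m)\},\qquad \mathfrak m\le\tfrac12\mathfrak m+2\epsilon(U+\mathfrak m).
\]
For small $\epsilon$ this forces $\mathfrak m\le U=u_n\lesssim1$. Hence $\Delta_n\lesssim\sqrt{d_0}$.
\end{proof}

\subsection{Steering the ring}
An \emph{edge} is a pair $\{j,j+1\}$ or $\{j,j+2\}$. For an edge $\mathsf e$, the \emph{block} of $\mathsf e$ is the tour $0,1,\dots,15,0$ with one round trip along $\mathsf e$ inserted. It consists of $18$ flights.

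\begin{lemma}\label{steer}
There are fixed vectors $w_{\mathsf e}\in\C^7\simeq\R^{14}$, whose convex hull contains $0$ in its interior, such that during the block of $\mathsf e$ the quantity $y-y^*$ changes by
\[
\frac{d_0}R\big(2w_{\mathsf e}+O(1/L)+o(1)\big).
\]
At all intermediate times the change is $O(d_0/R)$.
\end{lemma}

\begin{proof}
Between switches, the points $C_j$ move as point vortices, up to $\sP d_0$. The central circulation and the ring itself rotate a regular polygon rigidly. Hence, in physical time,
\[
|\dot y|\lesssim|y|R^{-2}+R^{-4}+r^{-2}\lesssim g^2R^{-2}.
\]
We have $|\dot\varrho/\varrho|\lesssim R^{-2}$ and $R^2|\sigma|/g=g^3R^{-2}$. So \eqref{target} and Lemmas \ref{central} and \ref{outer} also give $|\dot y^*|\lesssim g^2R^{-2}$. A block lasts a physical time $O(Rd_0/g)$. The total change between switches is therefore $O(gd_0/R)$.

Consider a switch from $j$ to $k$, and let $\mathbf n$ be the unit vector from $C_j$ to $C_k$. By \eqref{triple}, $C_k$ jumps by $id_0(\mathbf n+O(1/L))$ and $C_j$ jumps by the opposite amount. The antipodal points jump symmetrically. To leading order, the jump is $id_0$ times the gradient of the length of the edge and of its antipode. It does not depend on the direction of travel. Let $w_{\mathsf e}$ be the induced variation of $y$ at the regular polygon, normalized by $d_0=\varrho=1$. Then $y$ jumps by
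\[
\frac{d_0}R\big(w_{\mathsf e}+O(1/L)+o(1)\big),
\]
while $y^*$ jumps by $O(g^2d_0/R)$.

The edges form a chain of nondegenerate triangles, in which consecutive triangles share a side. So an infinitesimal displacement that preserves all edge lengths is a rigid motion. If it also respects the antipodal symmetry, it is a multiple of the rotation $i\mathbf C$, where $\mathbf C=(C_j)$. Among symmetric displacements, the gradients of the lengths therefore span $(i\mathbf C)^\perp$, and the jumps span $\mathbf C^\perp$. The shape $y$ is the configuration modulo complex multiples, and $\mathbf C^\perp$ maps onto this quotient. Thus the $w_{\mathsf e}$ span $\R^{14}$.

By rotational symmetry, the sum of the jumps over all short edges is a complex multiple of $\mathbf C$. The same holds for the long edges. So the $w_{\mathsf e}$ sum to zero over each of the two families. It follows that $0$ is interior to their convex hull, and that the tour itself contributes nothing at leading order.
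\end{proof}

\noindent{\bf Proof of Theorem \ref{thm}.}
We build the itinerary block by block. Suppose that a block is to begin at the $n$-th collision. Choose any parameter in $\mathcal J_n$, and let $\mathsf v$ be its value of $y-y^*$ at $t_n^-$. By Lemma \ref{steer} there is an edge with
\[
\mathsf v\cdot w_{\mathsf e}\le-c|\mathsf v|,
\]
where $c>0$ is absolute. Append the block of this edge, using Lemma \ref{cover} for each of its flights.

By Lemma \ref{cone}, every other parameter in $\mathcal J_n$ has
\[
|y-y^*-\mathsf v|\le\sP\sqrt{d_0}=o(g^{400})\quad\text{at }t_n^-.
\]
Fix $L$ large. If $|y-y^*|\ge\frac12g^{400}$ at the start of the block, Lemma \ref{steer} shows that $|y-y^*|$ is smaller at its end. Otherwise it increases by at most $O(d_0/R)$. Since $y=y^*$ initially, induction gives
\[
|y-y^*|\le\tfrac12g^{400}+O(d_0/R)<\tfrac34g^{400}
\]
throughout. So Lemma \ref{cover} remains applicable. Each flight takes a physical time comparable to $Rd_0/g$. After finitely many steps, some parameter in $\mathcal J_n$ gives a solution that is admissible on $[0,T]$.

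By Lemma \ref{central}, the central patch of this solution stays within $o(1)$ of an ellipse. At time $T$ it is within $o(1)$ of a rotation of $D_1$. The other patches remain at distance at least $R/3$ from the origin, and their $L^p$ norms are constant in time. The outer patches have $L^1\cap L^p$ norm $O(\gamma)$, with an absolute constant. The light patches have $L^1\cap L^p$ norm
\[
O\big(g\,a^{-2(1-1/p)}\big)=O\big(g^{1-2N_1N_2(1-1/p)}\big).
\]
Define $p_0$ by $1-1/p_0=1/(4N_1N_2)$. Choosing first $\gamma$ and then $g$ small proves (i)--(iii).

Finally, mollify $\omega(0)$. The mollified data are uniformly bounded and have supports in a fixed ball. By the stability of Yudovich solutions \cite{Yud,MB}, their solutions converge to $\omega$ at time $T$ in every $L^p$ with $p<\infty$. This gives the statement for smooth data.
\qed

\appendix
\section{Auxiliary results}\label{SA}

\subsection{A nearly elliptical patch}
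For $|q|\le q_*<1/2$ put
\[
A_q\zeta=\frac{\zeta+q\bar\zeta}{\sqrt{1-|q|^2}},\qquad \nu_0=\frac{1-|q|^2}2 .
\]
Consider a patch of vorticity $M\neq0$ and area $\pi a^2$; in this appendix $a>0$ is arbitrary. Write its boundary as
\begin{equation}\label{rep}
\theta\mapsto X+aA_q\big(\sqrt{1+2h(\theta)}\,e^{i\theta}\big),\qquad h=\sum_{|m|\ge3}h_me^{im\theta}\ \text{ real}.
\end{equation}
The patch moves with its own velocity plus an external velocity $\overline{f(t,x)}$, where $f$ is holomorphic on $|x-X|\le5a$. Set
\[
S=f'(X),\qquad F(\zeta)=\frac{f(X+a\zeta)-f(X)}a-S\zeta,\qquad |F|=\sup_{|\zeta|\le5}|F(\zeta)| .
\]
For $0\le\rho\le1/10$, let $\|h\|_j=\sum_m|m|^je^{\rho|m|}|h_m|$. The norm $\|\cdot\|_0$ is an algebra norm. Let $\Pi$ be the projection onto the modes $|m|\ge3$.

The conjugate velocity created by the patch at a distant point $x$ is
\[
\frac{Ma^2}{2i}\sum_{k\ge0}\frac{a^k\mu_k}{(x-X)^{k+1}} .
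\]
Integration in polar coordinates gives
\begin{equation}\label{mom}
\mu_0=1,\quad \mu_1=O(\|h\|_0^2),\quad \mu_2=\frac q{1-|q|^2}+O(\|h\|_0^2),\quad \mu_k=O(3^k).
\end{equation}
Each $\mu_k$ is Lipschitz in $(q,h)$ with constant $O(3^k)$. For $\mu_1$ the constant is $O(\|h\|_0)$.

\begin{lemma}\label{A1}
While $\|h\|_1$ is small, the motion is given by
\begin{equation}\label{eqs}
\dot X=\overline{f(X)}+a\xi_1,\qquad \dot q=iM\nu_0q+\bar S-Sq^2+\xi_2,\qquad \partial_th=\cL h+\cF+\cR,
\end{equation}
where, for $m\ge3$,
\begin{gather}
(\cL h)_m=-im\big(M\nu_0-\im(Sq)\big)h_m+\frac{iM}2\big(h_m+\bar q^{\,m}\overline{h_m}\big),\notag\\
\cF=\cF(q,F)=\Pi\,\partial_\theta\im\int_0^{A_qe^{i\theta}}F(\zeta)\,d\zeta .\label{force}
\end{gather}
With $\xi=(\xi_1,\xi_2)$ and $\kappa=|M|\|h\|_1+|F|$, we have
\begin{equation}\label{rem}
|\xi|\lesssim|M|\|h\|_1^2+(|q|+\|h\|_1)|F|,\qquad \|\cR\|_j\lesssim\kappa\|h\|_{j+1}\quad(j=0,1).
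\end{equation}
For two states, with $\kappa$ the larger of the two values and $\rho\ge1/40$,
\begin{equation}\label{lip}
|[\xi]|\lesssim\kappa\big(|[q]|+\|[h]\|_0\big)+|[F]|,\qquad
\|[\cR]\|_0\lesssim\kappa\big(|[q]|+\|[h]\|_1\big)+|[F]| .
\end{equation}
\end{lemma}

\begin{proof}
We may take $a=1$. Inside the exact ellipse, the self-induced velocity is $\frac{iM}2(x-q\bar x)$, with $x$ measured from $X$. Add the strain $\bar S\bar x$, and write the resulting linear flow as $\alpha\zeta+\beta\bar\zeta$, with $q=\beta/\bar\alpha$. Then
\[
\dot\beta=\bar S\bar\alpha,\qquad \dot\alpha=(iM\nu_0+\bar S\bar q)\alpha .
\]
This gives the equation for $q$ with $\xi_2=0$. It also shows that, in the area-preserving coordinate $\zeta=A_q^{-1}(x-X)$, this flow is the rotation with angular velocity $\nu=M\nu_0-\im(Sq)$.

A curve $|\zeta|^2=1+2h(\theta)$ carried by a stream function $\Psi$ satisfies $\partial_th=\partial_\theta(\Psi|_{\rm curve})$. Define $\xi$ by the first two equations in \eqref{eqs}, and let $z(\theta)$ be the curve \eqref{rep} minus $X$. We obtain
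\begin{equation}\label{full}
\partial_th=-\nu\partial_\theta h+M\mathcal K(q,h)+\partial_\theta\im\int_0^{z(\theta)}F+\mathcal T(q,h)\xi .
\end{equation}
Here $\mathcal K$ is the $\theta$-derivative of the boundary value of the stream function of the unit-vorticity patch, minus the quadratic interior stream function of the ellipse. The last term comes from the extra motion of the frame. At $h=0$ it maps $\xi\in\C^2$ isomorphically onto the modes $\pm1,\pm2$.

The self-induced boundary velocity, for unit vorticity, is
\[
-\frac1{2\pi}\int_0^{2\pi}\ln|z(\theta)-z(\theta+\tau)|\,z'(\theta+\tau)\,d\tau .
\]
Uniformly in $\tau$, in the algebra norm,
\[
\frac{z(\theta+\tau)-z(\theta)}{e^{i(\theta+\tau)}-e^{i\theta}}=\frac{1-qe^{-i(2\theta+\tau)}}{\sqrt{1-|q|^2}}+O(\|h\|_1).
\]
Since $|q|e^{2\rho}<1$, the logarithm of this quotient has a convergent expansion. Hence $\mathcal K$ is a real-analytic map from $\|\cdot\|_1$ to $\|\cdot\|_0$, uniformly in $\rho$, and $\mathcal K(q,0)=0$.

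The two stream functions in $\mathcal K(q,0)$ have the same gradient on the ellipse. So the linear part of $\mathcal K$ is
\[
\partial_\theta\int_0^{2\pi}G\big(A_q(e^{i\theta}-e^{i\theta'})\big)h(\theta')\,d\theta' .
\]
Up to a constant, the kernel equals
\[
\frac1{2\pi}\sum_{m\ge1}\frac1m\Big(\cos m(\theta-\theta')+\re\big(q^me^{-im(\theta+\theta')}\big)\Big).
\]
This gives $\cL$, which preserves each pair of modes $\pm m$.

The modes $\pm1,\pm2$ of \eqref{full} determine $\xi$. For $q=h=0$, the term containing $F$ has no such modes, which gives the bound for $\xi$. The modes $|m|\ge3$ give the equation for $h$, and analyticity gives \eqref{rem} for $j=0$. A shift in $\theta$ amounts to a rotation of $q$. Differentiating with respect to the shift therefore gives the case $j=1$.

The Lipschitz bounds also follow from analyticity. For $\xi$ we use them at $\rho=0$, where $\|[h]\|_1$ is controlled by $\|[h]\|_0$ taken at any $\rho\ge1/40$.
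\end{proof}

For $m\ge3$ define
\[
\mathcal N_m(k)=|k_m|^2-\frac{\re(q^mk_m^2)}{m\nu_0-1}.
\]
Since $3\nu_0-1-|q|^3=\frac12(1-2|q|)(1+|q|)^2$, this form is comparable to $|k_m|^2$, uniformly in $m\ge3$ and $|q|\le q_*$. If $S=\xi=0$ and $\partial_tk=\cL k$, then
\[
\frac d{dt}|k_m|^2=M\im(q^mk_m^2),\qquad \frac d{dt}\re(q^mk_m^2)=M(m\nu_0-1)\im(q^mk_m^2),
\]
so $\mathcal N_m$ is conserved. For general $S$ and $\xi$, solutions of $\partial_tk=\cL k$ therefore satisfy
\begin{equation}\label{sym}
|\dot{\mathcal N}_m|\lesssim|q|^2(|S|+|\xi|)\,\mathcal N_m .
\end{equation}
Let $\|k\|_j^*$ be the equivalent norm obtained by replacing $|k_{\pm m}|$ with $\mathcal N_m^{1/2}$. On a time interval $[0,T]$, the norms of $h$ are taken with
\[
\rho(t)=\frac1{10}-\frac t{20T}.
\]
In the body of the paper this is used with $T+1$ in place of $T$.

\begin{lemma}\label{A2}
Let $|M|T\ge1$ and $h(0)=0$. On a subinterval $[0,t]$, suppose that $|q|\le q_*$ and $\int|q|^2|S|\le C_1$. Suppose also that some $h^\flat$, with modes $|m|\ge3$, satisfies
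\[
T|F|+T|M|\,\|h^\flat\|_2+T^2|M|\,\|\partial_th^\flat-\cL h^\flat-\cF\|_1\le\eta ,
\]
where $\eta$ is small in terms of $q_*$ and $C_1$.
\begin{itemize}
\item[(a)] Then $|M|\|h\|_1\lesssim\eta/T$ on $[0,t]$.
\item[(b)] If in addition $q(0)=0$, and $S_0$ is a function with $\int|q|(|S|+|S_0|)$ small, then
\[
\sup|q|\lesssim\frac1{|M|}\Big(\sup|S_0|+\int|\dot S_0|+\frac1T\Big)+\int|S-S_0| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $k=h-h^\flat$. By \eqref{rem} and \eqref{sym},
\[
\frac d{dt}\|k\|_1^*\le-\Big(\frac cT-C\kappa\Big)\|k\|_2+C|q|^2(|S|+|\xi|)\|k\|_1^*+\frac{C\eta}{|M|T^2}+C\kappa\|h^\flat\|_2 .
\]
As long as $\kappa\le\sqrt\eta/T$, the first term is nonpositive and $\int|\xi|\lesssim1$. Gronwall's inequality then gives $|M|\|k\|_1\lesssim\eta/T$, so $\kappa\lesssim\eta/T$ and the assumption on $\kappa$ persists.

The corresponding estimate for Fourier truncations of \eqref{eqs} gives local existence in these spaces whenever $\kappa\ll1/T$. By uniqueness, this solution is the Yudovich solution. This justifies the computation and the persistence of \eqref{rep}.

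(b) Put $k=q-2i\bar S_0/M$. Then
\[
\dot k=iM\nu_0k+|q|^2\bar S_0+(\bar S-\bar S_0)-Sq^2+\xi_2-\frac{2i}M\dot{\bar S}_0 .
\]
The first term on the right does not change $|k|$. By (a) and \eqref{rem},
\[
\int|\xi|\lesssim\frac1{|M|T}+\eta\sup|q| .
\]
Integrate, and absorb the small multiples of $\sup|q|$.
\end{proof}

\begin{lemma}\label{A3}
Consider two patches with the same $M$ and $a$, both satisfying Lemma \ref{A2}\textup{(a)}, at times $t$ and $t+\tau$. Let $\iota=|[q]|+\|[h]\|_0^*$, where the norm uses the value of $q$ for the first patch and the radius $\rho(t)/2$. Then
\begin{equation}\label{diff}
\dot\iota\lesssim\big(|M||q|^2+(|q|+\|h\|_1)|S|+\kappa\big)\iota+|[S]|+|[F]| ,
\end{equation}
where each factor in the coefficient is the larger of its two values.
\end{lemma}

\begin{proof}
Subtract the equations \eqref{eqs}. In the equation for $[q]$, the term $\frac{iM}2[q]$ does not change $|[q]|$. The other terms are bounded directly and by \eqref{lip}.

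In the equation for $[h]$, use \eqref{sym} for the operator $\cL$ of the first patch. The difference of the two operators, applied to the second $h$, is bounded by
\[
\|h\|_1\big((|M|+|S|)|[q]|+|[S]|\big).
\]
Also $\|[\cF]\|_0\lesssim|[F]|+|F||[q]|$. The term $\kappa\|[h]\|_1$ in \eqref{lip} is absorbed by the decrease of the radius, since $\kappa\lesssim\eta/T$.
\end{proof}

\subsection{One collision}

\begin{lemma}\label{A4}
Consider \eqref{tri} with $E_1=E_2=0$. The quantities
\[
d=\frac{|x_1||x_2|}{|x_1-x_2|},\qquad b=-\frac{x_1\cdot x_2}{d^2}
\]
are conserved. There are a compact interval $I\subset(4,\infty)$ and $c>0$ such that the following holds for all large $L$.

An incoming orbit with $b$ near $I$ crosses $|x_1|=Ld$ transversally, once inward and once outward. The three vortices stay at mutual distances at least $d$. Between the two crossings, $\arg x_2$ changes by $\Theta_L(b)$. The function $\Theta_L$ is smooth, $\Theta_L'\ge c$ on $I$, and $\Theta_L(I)$ has length at least $6\pi$.
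\end{lemma}

\begin{proof}
The two conserved quantities are functions of the energy and the angular momentum of the three vortices. Put $w=x_1/x_2=w_1+iw_2$ and $s=|x_2|^2/d^2$. Then $s=|w-1|^2/|w|^2$, and
\begin{equation}\label{ws}
w_1=-\frac bs,\qquad \frac{|x_1|^2}{d^2}=\frac{s+2b}{s-1},\qquad w_2^2=\frac{(s+b)^2-b^2s}{s^2(s-1)} .
\end{equation}
For $b>4$, the last numerator equals $(s_1-s)(s_2-s)$, where
\[
1<s_1<b<s_2,\qquad \varepsilon:=s_2-s_1=\sqrt{b^3(b-4)} .
\]
From \eqref{tri},
\[
\frac d{dt}\log x_2=\frac{w_2(2w_1-1)-i(w_1^2-w_1-w_2^2)}{|x_2|^2|w|^2|w-1|^2}.
\]
On an incoming orbit $w_2<0$. So $s$ increases from near $1$ to the simple root $s_1$, and then decreases again. Throughout, $w_1<-1$ and $s\ge1$, which gives the bound on the distances. The middle formula in \eqref{ws} gives transversality.

Let $s_L=1+(1+2b)/(L^2-1)$ be the value of $s$ on the section. Dividing the imaginary part of the last equation by its real part, we find
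\[
\Theta_L=-\int_{s_L}^{s_1}\frac{K(s,b)\,ds}{\sqrt{(s-1)(s_1-s)(s_2-s)}},\qquad
K=\frac{b(b+s)(s-1)-(s+b)^2+b^2s}{s(s+2b)} .
\]
The substitution $s=s_1-(s_1-1)\sin^2\alpha$ gives
\[
\Theta_L=-\int_0^{\alpha_L}\frac{2K\,d\alpha}{\sqrt{\varepsilon+(s_1-1)\sin^2\alpha}},\qquad \alpha_L=\frac\pi2+O(1/L).
\]
Hence $\Theta_L$ converges in $C^1_{\rm loc}(4,\infty)$ to the function $\Theta$ defined with $\alpha_L=\pi/2$.

Near $b=4$, both $b$ and $s_1$ are smooth functions of $\varepsilon$, with $s_1=4$ at $\varepsilon=0$. Also $K(4,4)=2$. Therefore, as $\varepsilon\to0^+$,
\[
\frac{d\Theta}{d\varepsilon}=\int_0^{\pi/2}\frac{K\,d\alpha}{\big(\varepsilon+(s_1-1)\sin^2\alpha\big)^{3/2}}+O\Big(\ln\frac1\varepsilon\Big)\ge\frac c\varepsilon .
\]
So $\Theta'>0$ near $b=4$, and $\Theta\to-\infty$ as $b\to4^+$. Choose $I$ in this range so that $\Theta(I)$ has length $7\pi$.
\end{proof}

\end{document}
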